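# A short construction of involutions on Zilber fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantova proved that Zilber fields of cardinality at most the continuum have an automorphism of order two, and that in cardinality continuum one may require the fixed field to be $\mathbb R$ and the kernel to be $2\pi i\mathbb Z$. We give a short proof, based on a construction that needs no Kummer theory, semi-algebraic geometry or topology. It also removes the bound on the cardinality: every Zilber field has an involution, and every real closed field of infinite transcendence degree occurs as a fixed field.

## 1. Introduction

A Zilber field $K_E$ is an algebraically closed field $K$ with a homomorphism $E:(K,+)\to(K^\times,\cdot)$ that obeys a list of axioms modelled on complex exponentiation, Schanuel's Conjecture among them. There is exactly one in each uncountable cardinality [11, 1, 2]. Zilber conjectured that the one of cardinality $2^{\aleph_0}$, written $\mathbb B$, is isomorphic to $\mathbb C_{\exp}$.

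The conjecture predicts that $\mathbb B$ has an analogue of complex conjugation. Whether it does was asked by Zilber, Kirby, Macintyre and Onshuus (see [6, 7]). Mantova gave a positive answer for all cardinalities up to $2^{\aleph_0}$, announced in [8] and proved in [9]; see also [10]. We know of no other proof. We prove the two main theorems of [9] in the following stronger form.

**Theorem 1.1.** *Every Zilber field $K_E$ has an involution, that is, a field automorphism $\sigma$ of order two commuting with $E$. If $K$ is uncountable, the fixed field $K^\sigma$ can be taken isomorphic to any given real closed field of cardinality $|K|$. For $\mathbb B$ one can have $K^\sigma\cong\mathbb R$ and $\ker E=2\pi i\mathbb Z$.*

As in [9], this follows by categoricity from a statement in which $\sigma$ is given and $E$ is constructed.

**Theorem 1.2.** *Let $K$ be an algebraically closed field of characteristic zero and infinite transcendence degree, $\sigma$ an automorphism of $K$ of order two, and $\omega\in K^\sigma$ transcendental. Then every homomorphism $E_0:i\omega\mathbb Q\to K^\times$ with kernel $i\omega\mathbb Z$ extends to a map $E:K\to K^\times$ such that $K_E$ is a Zilber field, $\sigma\circ E=E\circ\sigma$ and $\ker E=i\omega\mathbb Z$.*

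*In particular, there is a Zilber field $\mathbb C_E$ with $E(\bar z)=\overline{E(z)}$ for all $z\in\mathbb C$ and $E(2\pi iq)=e^{2\pi iq}$ for all $q\in\mathbb Q$.*

In [9] the order topology of $K^\sigma$ is also assumed to be second-countable.

The frame of the proof is Mantova's. From [9] we take the three operations that extend $E$, the reduction to simple varieties, the rule of skipping varieties that already have enough solutions, and the idea of tracing a new solution back to the variety that produced it. The predimension calculus is that of Hrushovski and Zilber [4, 11].

Most of [9] is spent on the geometry of real and imaginary parts of varieties, and on the countable closure property, which is obtained from dense sets of solutions on all the roots of a variety. Three changes replace that work.

1. We describe a new solution by $z$ and $\sigma z$, rather than by its real and imaginary parts. The variety to be studied is then the product $V\times\sigma V$.
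2. A stabiliser argument, of a kind standard for stable groups (cf. [12]), shows that a non-zero subspace of predimension zero in the span of $z,\sigma z$ contains $z$ or $\sigma z$. For curves this corresponds to [9, Prop. 12.5], which is credited there to Monge. The last paragraph of [9] suggests that such a statement in all dimensions would remove the cardinality bound.
3. For the countable closure property we show that only countably many stages treat translates of a given variety, and then close off under those stages. No roots of varieties, dense sets of solutions or limit-stage arguments are needed.

No result of [9] is used. Apart from the Artin–Schreier theorem and basic facts on varieties and algebraic groups, the proof of Theorem 1.2 is self-contained. We make no claim about the continuity of $E$, or about the density of solutions, which [9, Thm. 4.1] obtains as a by-product.

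### Structure of the paper

Section 2 fixes the notation and Section 3 constructs $E$. Section 4 reduces the solvability axiom to simple varieties. Section 5 analyses a single stage of the construction, and Section 6 counts stages. The axioms are verified, and the theorems deduced, in Section 7.

## 2. Definitions and axioms

### 2.1. Definitions

Fix $K,\sigma,\omega,E_0$ as in Theorem 1.2. Fields are subfields of $K$, subspaces are $\mathbb Q$-linear subspaces of $K$, and $\operatorname{td}$ denotes transcendence degree.

Let $\mathbb G=\mathbb G_a\times\mathbb G_m$, written additively. A point of $\mathbb G^n$ is a pair $p=(x;y)$ with $x\in K^n$ and $y\in(K^\times)^n$. A row $m\in\mathbb Z^n$ sends $p$ to $m\cdot p=(m\cdot x;\,y^m)\in\mathbb G$. An integer matrix $M$ with $n$ columns acts row by row.

A *variety* is an irreducible Zariski closed subset $V$ of some $\mathbb G^n(K)$. If $V$ is defined over $k$, a point $p\in V$ is *generic over $k$* when $\operatorname{td}(p/k)=\dim V$. In that case $\operatorname{td}(M\cdot p/k)=\dim M\cdot V$. If $k$ is algebraically closed, each point is generic over $k$ in exactly one variety defined over $k$, called its *locus* over $k$.

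**Definition 2.1.** A variety $V\subset\mathbb G^n$ is

- *free* if neither $m\cdot x$ nor $y^m$ is constant on $V$, for any non-zero $m\in\mathbb Z^n$;
- *rotund* if $\dim M\cdot V\ge\operatorname{rank}M$ for all $M$;
- *simple* if it is free and rotund, and $\dim M\cdot V>\operatorname{rank}M$ whenever $0<\operatorname{rank}M<n$.

A *partial exponential* is a homomorphism $E:D\to K^\times$ defined on a subspace $D$. For $z\in D^n$ we put $\hat z=(z;E(z))\in\mathbb G^n$. We call $z$ a *solution* of $V$ if $\hat z\in V$, and we say that the solution is generic over $k$ if $\hat z$ is.

For a finite-dimensional subspace $X\subset D$ and a field $k$, let $k\langle X\rangle=k(X\cup E(X))$. This field is algebraic over $k(\hat x)$ for any basis $x$ of $X$. The *predimension* of $X$ over $k$ is
$$\delta(X/k)=\operatorname{td}(k\langle X\rangle/k)-\dim X .$$
Here $\dim X$ is the plain linear dimension, not a dimension modulo $k$. We use two properties.

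**(P1)** If $L\supset k\langle X\rangle$, then $\delta(X\oplus Y/k)\ge\delta(X/k)+\delta(Y/L)$, with equality when $L$ is algebraic over $k\langle X\rangle$.

**(P2)** If $T\subset D$ is a subspace with $T\cup E(T)\subset k$, and $X\oplus T=X'\oplus T$, then $\delta(X/k)=\delta(X'/k)$.

The first follows from the additivity of transcendence degree. The second holds because $k\langle X\rangle=k\langle X'\rangle$ and $\dim X=\dim X'$.

### 2.2. Zilber's axioms

An algebraically closed field $K$ of characteristic zero with a homomorphism $E:K\to K^\times$ is a *Zilber field* if the following hold.

- **(LOG)** $E$ is surjective.
- **(STD)** $\ker E$ is infinite cyclic.
- **(SP)** $\delta(X/\mathbb Q)\ge0$ for every finite-dimensional subspace $X$.
- **(SEC)** Every free rotund variety $V\subset\mathbb G^n$ defined over a finite tuple $c$ has a solution generic over $\mathbb Q(c,E(c))$.
- **(CCP)** If moreover $\dim V=n$, there are only countably many such solutions.

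The following standard fact is needed only to pass from Theorem 1.2 to Theorem 1.1, where [9] uses it too.

**Fact 2.2.** *A Zilber field carries an automorphism-invariant pregeometry $\operatorname{ecl}$, the exponential-algebraic closure. Each closed subset is a Zilber field, whose pregeometry is the induced one ([5, Thm. 1.1], [11, Lemma 5.3]). For each cardinal $\lambda$ there is, up to isomorphism, exactly one Zilber field of dimension $\lambda$, and it has cardinality $\lambda+\aleph_0$ ([1, Thm. 1]; see also [2] and [6, Cor. 6.10]).*

## 3. The construction

### 3.1. Extensions commuting with $\sigma$

By the Artin–Schreier theorem, $R=K^\sigma$ is real closed and $K=R\oplus iR$. Let $\mathbb S^1=\{u\in K:u\,\sigma(u)=1\}$. Since $u\,\sigma(u)>0$ for all $u\neq0$, any root of an element of $\mathbb S^1$ lies in $\mathbb S^1$. So the groups $R_{>0}$ and $\mathbb S^1$ are both divisible, and $K^\times=R_{>0}\cdot\mathbb S^1$.

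Call a partial exponential $E:D\to K^\times$ *symmetric* if it extends $E_0$, has kernel $i\omega\mathbb Z$, and satisfies $\sigma D=D$ and $\sigma\circ E=E\circ\sigma$. The image of $E_0$ is isomorphic to $\mathbb Q/\mathbb Z$, so it is the group of all roots of unity. This group lies in $\mathbb S^1$, so $E_0$ is symmetric. For any symmetric $E$, the group $E(D)$ is divisible and contains the roots of unity, so $K^\times/E(D)$ is torsion-free.

Let $E$ be symmetric, and let $F\supset D\cup E(D)$ be a $\sigma$-invariant algebraically closed field with $\operatorname{td}(K/F)$ infinite. Then $R$ contains infinitely many elements algebraically independent over $F$. Each of the three operations below produces a variety $V$ defined over $F$, a tuple $z$, and a symmetric extension $E'$ of $E$ such that:

- $E'$ has domain $D\oplus B$, where $B$ is spanned by the entries of $z$ and $\sigma z$;
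- $z$ is a solution of $V$ generic over $F$.

**DOMAIN.** We are given $a\in F\cap(R\cup iR)$ with $a\notin D$. Pick $t\in R\setminus F$. Put $b=t^2$ if $a\in R$, and $b=(t+i)/(t-i)$ if $a\in iR$. Let $V=\{a\}\times\mathbb G_m$.

**IMAGE.** We are given $b\in F\cap(R_{>0}\cup\mathbb S^1)$ with $b\notin E(D)$. Pick $t\in R\setminus F$. Put $a=t$ if $b\in R_{>0}$, and $a=it$ if $b\in\mathbb S^1$. Let $V=\mathbb G_a\times\{b\}$.

In both operations $a\notin D$ and $b\notin E(D)$, and we take $z=a$. By divisibility there is a homomorphism $e$ on $\mathbb Qa$ with $e(a)=b$, taking values in $R_{>0}$ if $a\in R$ and in $\mathbb S^1$ if $a\in iR$. Define $E'(d+x)=E(d)e(x)$ for $d\in D$ and $x\in\mathbb Qa$. This commutes with $\sigma$. The kernel does not grow, because $K^\times/E(D)$ is torsion-free.

**SOL.** We are given a simple variety $V\subset\mathbb G^n$ defined over $F$, of dimension $r$. Pick $s_1,t_1,\dots,s_r,t_r\in R$ algebraically independent over $F$. Send a transcendence basis of the function field $F(V)$ to the elements $s_j+it_j$, and extend this to an $F$-embedding $F(V)\to K$. The coordinates go to a point $p=(z;w)\in V$.

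The field $F(p,\sigma p)$ contains all the $s_j\pm it_j$, so
$$(p,\sigma p)\text{ is generic in }V\times\sigma V\text{ over }F. \tag{3.1}$$
The variety $V\times\sigma V$ is free. Hence the entries of $z,\sigma z$ are $\mathbb Q$-linearly independent modulo $F$, and those of $w,\sigma w$ are multiplicatively independent modulo $F^\times$.

Let $Z$ be the span of $z$, and choose a homomorphism $e:Z\to K^\times$ with $e(z_j)=w_j$ for all $j$. Define
$$E'(d+x+\sigma x')=E(d)\,e(x)\,\sigma(e(x'))\qquad(d\in D,\ x,x'\in Z).$$
By the two independence statements, $E'$ is well defined and has the same kernel as $E$. The formula shows that it commutes with $\sigma$.

### 3.2. The induction

A *task* is a requirement of one of three kinds:

1. that a given $a\in R\cup iR$ lie in the domain;
2. that a given $b\in R_{>0}\cup\mathbb S^1$ lie in the image;
3. that a given simple variety, defined over a given finite tuple $c$, have a solution generic over $\mathbb Q(c)$.

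The *parameter* of the task is $a$, $b$ or $c$ respectively. Let $\kappa=|K|=\operatorname{td}(K/\mathbb Q)$, and index the tasks by the ordinals $\alpha<\kappa$.

We build a chain of symmetric partial exponentials $E_\alpha:D_\alpha\to K^\times$, starting from $E_0$ and taking unions at limits. Given $E_\alpha$, let $F_\alpha$ be the smallest $\sigma$-invariant algebraically closed field containing $D_\alpha$, $E_\alpha(D_\alpha)$ and the parameters of the tasks of index at most $\alpha$. Each stage contributes finite transcendence degree, so $\operatorname{td}(F_\alpha/\mathbb Q)<\kappa$ and $\operatorname{td}(K/F_\alpha)$ is infinite.

- If $E_\alpha$ already fulfils task $\alpha$, the stage is *idle*. We put $E_{\alpha+1}=E_\alpha$ and $B_\alpha=0$.
- Otherwise the stage is *active*. We obtain $E_{\alpha+1}$ by applying the corresponding operation once, with $F=F_\alpha$. This fulfils the task. We write $V_\alpha,z_\alpha,B_\alpha$ for the resulting $V,z,B$.

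From now on $E=\bigcup_{\alpha<\kappa}E_\alpha$. It is symmetric and fulfils every task. In particular it is a surjective homomorphism $K\to K^\times$, and
$$K=D_0\oplus\bigoplus_{\alpha<\kappa}B_\alpha,\qquad D_\alpha=D_0\oplus\bigoplus_{\beta<\alpha}B_\beta. \tag{3.2}$$

## 4. Reduction to simple varieties

The next statement is the usual decomposition into simple extensions (cf. [6] and [9, Fact 5.1]). We include the proof.

**Proposition 4.1.** *If $K_E$ satisfies (SP), then it satisfies (SEC).*

*Proof.* For a finite-dimensional subspace $A$, let $k_A$ be the algebraic closure of $\mathbb Q\langle A\rangle$. Call $A$ *strong* if $\delta(A'/\mathbb Q)\ge\delta(A/\mathbb Q)$ for all finite-dimensional $A'\supset A$. By (SP), we can minimise $\delta$ among the subspaces containing a given finite tuple, so every finite tuple lies in a strong subspace.

Call $p=(x;y)\in\mathbb G^n$ *admissible over $A$* if

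- $\operatorname{td}(M\cdot p/k_A)\ge\operatorname{rank}M$ for all $M$, and
- $m\cdot x\notin A$ and $y^m\notin E(A)$ for all non-zero $m\in\mathbb Z^n$.

A free rotund variety defined over $k_A$ has a generic point over $k_A$, and this point is admissible. So it suffices to prove the following by induction on $n$: *if $A$ is strong and $p\in\mathbb G^n$ is admissible over $A$, then some $\hat z$ has the same locus over $k_A$ as $p$.*

Suppose first that $\operatorname{td}(M\cdot p/k_A)=\operatorname{rank}M=r$ for some $M$ with $0<r<n$. After a change of coordinates in $\mathrm{GL}_n(\mathbb Z)$, we have $p=(p',p'')$ with $p'\in\mathbb G^r$ and $\operatorname{td}(p'/k_A)=r$. By induction, some $\hat z'$ has the same locus over $k_A$ as $p'$. Moving $p$ by a field automorphism of $K$ over $k_A$, we may assume that $p'=\hat z'$.

Let $A'$ be spanned by $A$ and $z'$. The entries of $z'$ are linearly independent over $A$, so $\delta(A'/\mathbb Q)=\delta(A/\mathbb Q)$ by (P1). Thus $A'$ is strong. For every integer matrix $N$ with $n-r$ columns,
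$$\operatorname{td}(N\cdot p''/k_{A'})=\operatorname{td}(p',N\cdot p''/k_A)-r\ge\operatorname{rank}N .$$
If the second condition of admissibility failed for $p''$ over $A'$, clearing denominators would make it fail for $p$ over $A$. So $p''$ is admissible over $A'$. By induction, some $\hat z''$ has the same locus over $k_{A'}$ as $p''$, and $z=(z',z'')$ is as required.

Suppose now that there is no such $M$, and let $V$ be the locus of $p$ over $k_A$. If $V$ is free, it is simple. Choose a finite tuple $c$ from $k_A$ that defines $V$ and contains a transcendence basis of $k_A$. The task for $V$ and $c$ provides $z$.

If $V$ is not free, then $\operatorname{td}(m\cdot p/k_A)=1$ for some non-zero row $m$. Hence $n=1$, and $V$ is $\{x\}\times\mathbb G_m$ or $\mathbb G_a\times\{y\}$. Take $z=x$ in the first case, and any $z$ with $E(z)=y$ in the second. Then $\hat z\in V$, and $z\notin A$ by admissibility. As $A$ is strong, (P1) gives $\operatorname{td}(\hat z/k_A)\ge1$. So $\hat z$ is generic in $V$ over $k_A$. ∎

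## 5. Rotundity for pairs of conjugate varieties

We now find the subspaces of predimension zero that a single stage can create. The geometric input is the following lemma.

**Lemma 5.1.** *Let $P,P'\subset\mathbb G^n$ be varieties of dimension $n$, with $P'$ free. Then the Zariski closure of $P+P'$ has dimension greater than $n$.*

*Proof.* Suppose not. The closure is irreducible, so it equals $P+v$ for every $v\in P'$. Fix $v_0\in P'$. Then $P'-v_0$ lies in the algebraic group $H=\{g\in\mathbb G^n:P+g=P\}$, and $\dim H\le\dim P=n$.

Being irreducible and containing the identity, $P'-v_0$ lies in the identity component of $H$. By the Jordan decomposition [3, Thm. 4.7], this component is a product $H_a\times H_m$ of connected subgroups of $\mathbb G_a^n$ and $\mathbb G_m^n$. Since $P'$ is free, $H_a\ne0$ and no non-trivial character $y^m$ is constant on $H_m$. Hence $H_m=\mathbb G_m^n$ and $\dim H>n$, a contradiction. ∎

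**Proposition 5.2.** *Let $\alpha$ be active, and let $Y\subset D_{\alpha+1}$ be a non-zero subspace with $Y\cap D_\alpha=0$. Then $\delta(Y/F_\alpha)\ge0$. If equality holds, then $Y+D_\alpha$ contains all the entries of $z_\alpha$ or all the entries of $\sigma z_\alpha$.*

*Proof.* We drop the index $\alpha$. By (P2) we may replace $Y$ by its projection to $B$ along $D$. For DOMAIN and IMAGE this gives $Y=B=\mathbb Qz$ and $\delta(Y/F)=0$, and we are done.

For SOL we have $B=Z\oplus\sigma Z$. A subspace $T\subset Z$ has a basis $Mz$ with $M$ an integer matrix, and $\delta(T/F)=\dim M\cdot V-\operatorname{rank}M$. Since $V$ is simple,
$$\delta(T/F)\ge0,\ \text{ with equality only if }T=0,\text{ or }T=Z\text{ and }\dim V=n. \tag{5.1}$$
The same holds for subspaces of $\sigma Z$.

Let $Y'$ be the projection of $Y$ to $\sigma Z$. Apply (P1) to $Y\cap Z$ and a complement of it in $Y$, and use (P2) to replace that complement by $Y'$. This gives
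$$\delta(Y/F)\ \ge\ \delta(Y\cap Z/F)+\delta(Y'/F\langle Z\rangle)\ =\ \delta(Y\cap Z/F)+\delta(Y'/F)\ \ge\ 0,$$
where the equality comes from (3.1).

Suppose that $\delta(Y/F)=0$ and that $Y$ contains neither $Z$ nor $\sigma Z$. Both summands vanish, so (5.1) gives $Y\cap Z=0$. Then $Y'\cong Y$ is non-zero, so $Y'=\sigma Z$ and $\dim Y=\dim V=n$. By symmetry, $Y\cap\sigma Z=0$ as well.

Therefore $Y$ has a basis $u=Nz+N'\sigma z$, where $N,N'$ are non-singular $n\times n$ integer matrices. Such matrices act on $\mathbb G^n$ as finite morphisms, so $P=N\cdot V$ and $P'=N'\cdot\sigma V$ are varieties of dimension $n$. They are free because $V$ is. By (3.1), $\hat u$ is generic over $F$ in the closure of $P+P'$. Lemma 5.1 gives $\operatorname{td}(\hat u/F)>n$, contradicting $\delta(Y/F)=0$. ∎

## 6. Solutions and translates

There are two ways in which a stage can affect a given set of parameters. We show that each occurs only countably often.

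Call a stage $\alpha$ *critical* for a finite tuple $c$ if $\operatorname{td}(c/F_{\alpha+1})<\operatorname{td}(c/F_\alpha)$.

**Lemma 6.1.** *Only finitely many stages are critical for $c$. At any other stage $\alpha$, we have $\operatorname{td}(u/F_\alpha(c))=\operatorname{td}(u/F_\alpha)$ for every finite tuple $u$ from $F_{\alpha+1}$.*

*Proof.* The natural number $\operatorname{td}(c/F_\alpha)$ is non-increasing in $\alpha$, which gives the first claim. For the second,
$$\operatorname{td}(u/F_\alpha)-\operatorname{td}(u/F_\alpha(c))=\operatorname{td}(c/F_\alpha)-\operatorname{td}(c/F_\alpha(u))=0.\qquad∎$$

Say that a stage $\alpha$ is *modelled on* a variety $W\subset\mathbb G^n$ if it is active and $V_\alpha=W+\hat d_\alpha$ for some $d_\alpha\in D_\alpha^n$.

**Lemma 6.2.** *Only countably many stages are modelled on a given variety $W$.*

*Proof.* Let $\alpha$ be modelled on $W$. If $W=\{a\}\times\mathbb G_m$, then stage $\alpha$ applies DOMAIN and $a\in D_{\alpha+1}\setminus D_\alpha$. If $W=\mathbb G_a\times\{b\}$, then it applies IMAGE and $b\in E(D_{\alpha+1})\setminus E(D_\alpha)$. In either case $\alpha$ is unique.

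For any other $W$, all the stages modelled on $W$ apply SOL. It suffices to show that each of them is preceded by only finitely many others.

Suppose that $\alpha$ is preceded by infinitely many, and let $c$ be the parameter of task $\alpha$. By Lemma 6.1, one of these stages $\beta<\alpha$ is not critical for $(c,\hat d_\alpha)$. The tuple
$$x=z_\beta-d_\beta+d_\alpha\in D_\alpha^n$$
is a solution of $V_\alpha$. As $\hat d_\beta$ has its coordinates in $F_\beta$,
$$\operatorname{td}(\hat x/\mathbb Q(c))\ \ge\ \operatorname{td}(\hat z_\beta/F_\beta(c,\hat d_\alpha))=\operatorname{td}(\hat z_\beta/F_\beta)=\dim V_\beta=\dim V_\alpha .$$
So $E_\alpha$ already fulfils task $\alpha$. Then stage $\alpha$ is idle, a contradiction. ∎

**Proposition 6.3.** *For every finitely generated field $k_0$ there are a countable field $k\supset k_0$ and a subspace $A$ with $A\cup E(A)\subset k$ such that $\delta(X/k)>0$ for every non-zero finite-dimensional subspace $X$ with $X\cap A=0$.*

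*Proof.* Call a stage *$k$-special* if it is critical for a finite tuple from $k$, or modelled on a variety defined over $k$. If $k$ is countable, there are only countably many $k$-special stages, by Lemmas 6.1 and 6.2.

Let $k_{j+1}$ be the smallest $\sigma$-invariant algebraically closed field containing $k_j(\omega)$ and $B_\alpha\cup E(B_\alpha)$ for all $k_j$-special $\alpha$. The field $k=\bigcup_{j\in\mathbb N}k_j$ is countable, algebraically closed and $\sigma$-invariant. Put
$$A=D_0\oplus\bigoplus_{\alpha\ k\text{-special}}B_\alpha,\qquad A'=\bigoplus_{\alpha\text{ not }k\text{-special}}B_\alpha .$$
Every $k$-special stage is $k_j$-special for some $j$, so $A\cup E(A)\subset k$. By (3.2), $K=A\oplus A'$.

Suppose that $X$ is a counterexample of least dimension. By (P2) we may replace $X$ by its projection to $A'$. Let $\alpha$ be the largest index at which some element of $X$ has a non-zero component in (3.2). Then $X\subset D_{\alpha+1}$, and $\alpha$ is active and not $k$-special.

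Let $L$ be the compositum of $k$ and $F_\alpha$. Since $\alpha$ is not critical for any tuple from $k$, Lemma 6.1 gives
$$\operatorname{td}(u/L)=\operatorname{td}(u/F_\alpha)\quad\text{for all finite tuples }u\text{ from }F_{\alpha+1}. \tag{6.1}$$
Write $X=X_0\oplus Y$ with $X_0=X\cap D_\alpha$, so that $Y\neq0$. By (P1) and (6.1),
$$0\ \ge\ \delta(X/k)\ \ge\ \delta(X_0/k)+\delta(Y/L)\ =\ \delta(X_0/k)+\delta(Y/F_\alpha).$$
The last term is non-negative by Proposition 5.2. So $\delta(X_0/k)\le0$, and $X_0=0$ by minimality. It follows that $X=Y$ and
$$\delta(X/k)=\delta(X/L)=\delta(X/F_\alpha)=0. \tag{6.2}$$

By Proposition 5.2 again, there are $\tau\in\{\mathrm{id},\sigma\}$, $x\in X^n$ and $d\in D_\alpha^n$ with $\tau z_\alpha=x+d$. Let $W$ be the locus of $\hat x$ over $k$.

The first equality in (6.2) says that $k\langle X\rangle$ and $L$ are algebraically independent over $k$. So $\hat x$ remains generic in $W$ over $L$, and $\tau\hat z_\alpha=\hat x+\hat d$ is generic in $W+\hat d$ over $L$. The same point is generic in $\tau V_\alpha$ over $F_\alpha$, hence over $L$ by (6.1). Therefore $\tau V_\alpha=W+\hat d$, that is,
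$$V_\alpha=\tau W+\widehat{\tau d}.$$
Here $\tau W$ is defined over $k$ and $\tau d\in D_\alpha^n$. So $\alpha$ is $k$-special, a contradiction. ∎

## 7. $K_E$ is a Zilber field

We saw in Section 3 that $E:K\to K^\times$ is a surjective homomorphism which extends $E_0$, commutes with $\sigma$ and has kernel $i\omega\mathbb Z$. In particular (LOG) and (STD) hold.

**Proposition 7.1.** *$K_E$ satisfies (SP) and (SEC).*

*Proof.* We show by induction on $\alpha$ that $\delta(X/\mathbb Q)\ge0$ for all finite-dimensional $X\subset D_\alpha$. This holds for $\alpha=0$ because $\omega$ is transcendental. Limit ordinals and idle stages need no argument.

If $\alpha$ is active and $X\subset D_{\alpha+1}$, write $X=(X\cap D_\alpha)\oplus Y$. Then (P1), the inductive hypothesis and Proposition 5.2 give
$$\delta(X/\mathbb Q)\ge\delta(X\cap D_\alpha/\mathbb Q)+\delta(Y/F_\alpha)\ge0 .$$
This proves (SP), and (SEC) follows by Proposition 4.1. ∎

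**Proposition 7.2.** *$K_E$ satisfies (CCP).*

*Proof.* Let $V\subset\mathbb G^n$ be free and rotund of dimension $n$, defined over a finitely generated field $k_0$. Take $k$ and $A$ as in Proposition 6.3. Let $z$ be a solution of $V$ generic over $k_0$, and let $X$ be its span.

By freeness $\dim X=n$, so $\delta(X/k_0)=0$. By rotundity, every subspace of $X$ has non-negative predimension over $k_0$. Writing $X=(X\cap A)\oplus Y$, we get from (P1)
$$0=\delta(X/k_0)\ge\delta(X\cap A/k_0)+\delta(Y/k)\ge\delta(Y/k).$$
Since $Y\cap A=0$, Proposition 6.3 forces $Y=0$. So $z$ lies in the countable set $A^n$. ∎

*Proof of Theorem 1.2.* By Propositions 7.1 and 7.2, $K_E$ is a Zilber field with the required properties. For the last assertion, take $K=\mathbb C$ with complex conjugation, $\omega=2\pi$, and $E_0$ the restriction of $\exp$ to $2\pi i\mathbb Q$. ∎

*Proof of Theorem 1.1.* Let $R$ be a real closed field of uncountable cardinality $\kappa$. Theorem 1.2, applied to $R(i)$, gives a Zilber field of cardinality $\kappa$ with an involution whose fixed field is $R$. By Fact 2.2, every Zilber field of cardinality $\kappa$ is isomorphic to it. Likewise $\mathbb B$ is isomorphic to the field $\mathbb C_E$ of Theorem 1.2, in which the fixed field is $\mathbb R$ and the kernel is $2\pi i\mathbb Z$.

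It remains to treat the Zilber field of dimension $\lambda\le\aleph_0$. In $\mathbb C_E$ we have $\operatorname{ecl}(\mathbb R)=\mathbb C$, and the dimension is $2^{\aleph_0}$. So $\mathbb R$ contains an $\operatorname{ecl}$-independent set $S$ of size $\lambda$. By Fact 2.2, $\operatorname{ecl}(S)$ is the Zilber field of dimension $\lambda$. Complex conjugation fixes $S$, so it restricts to an automorphism of $\operatorname{ecl}(S)$. The restriction moves $i$, so it has order two. ∎
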